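\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\s}{\mathfrak s}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\thk}{th}

\begin{document}

\title{Integral Heegaard Floer modules of Dehn surgeries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 57K18; Secondary 57K10, 57R58}
\keywords{Heegaard Floer homology, Dehn surgery, Seifert genus, Cabling Conjecture.}

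\begin{abstract}
We show that the Ozsv\'ath--Szab\'o mapping cone of a non-zero surgery on a knot in $S^3$ splits over $\Z[U]$ into pieces that do not depend on the slope. This gives closed formulae for $\widehat{HF}$ and $HF^+$ in every spin$^c$-structure, including torsion, absolute gradings and the action of $U$. We deduce that $U^{\lceil g/2\rceil}$ annihilates the mod $2$ reduced Floer homology of every non-zero surgery on a genus $g$ knot, and this exponent is optimal. We also show that a knot whose genus is large compared with its thickness has at most one reducing slope, has no surgery with three prime summands, and satisfies the Cabling Conjecture at all slopes not congruent to $2$ modulo $4$.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background and results}
Let $K\subset S^3$ be a knot of Seifert genus $g$. Ozsv\'ath and Szab\'o \cite{OSrat} present the Heegaard Floer homology of $S^3_{p/q}(K)$ as the homology of a mapping cone, built from complexes $A_s$, $B$ and chain maps $v_s,h_s\colon A_s\to B$. The cone changes with the slope, and one would like to evaluate it once and for all. Jabuka \cite[Theorem 1.1]{J2} did so for the rank of $\widehat{HF}$ in each spin$^c$-structure.

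More is known over a field. Building on Ni--Wu \cite{NW} and Ni--Zhang \cite{NZ}, Gainullin \cite{Ga} determined $HF^+$ of every surgery as a graded vector space. Graded versions of $\widehat{HF}$ can be read off from immersed curves \cite{Ha1,Ha2}. These descriptions use splittings of vector spaces, and so they miss two things. One is torsion, which Cheng, Li and Wang \cite{CLW} have now shown to occur for surgeries on knots. The other is the action of $U$. For positive slopes, Alfieri and Binns \cite[\S2]{AB} describe this action over $\Z/2\Z$ by separating the towers from the reduced parts, but that separation is not available for every knot (Remark \ref{nonsplit}).

Our main result splits the cone itself, over $\Z[U]$. It applies to both the plus and the hat theory, and we omit the decoration when either is allowed. Write $M[k]$ for $M$ with all degrees raised by $k$. For $s\in\Z$ define
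\begin{equation}\label{blocks}
\begin{aligned}
\cA_s&=H_*(A_s)[-s],\\
\cN_s&=H_*\big(\Cone((v_s,h_s)\colon A_s\to B\oplus B)\big)[-s],\\
\cR_s&=H_*\big(\Cone(v_{|s|}\colon A_{|s|}\to B)\big)[-|s|].
\end{aligned}
\end{equation}
Each cone is graded so that its source keeps its grading and its differential has degree $-1$. These modules depend only on $K$ and $|s|$. For $|s|\ge g$ we have $\cR_s=0$, while $\cA_s$ and $\cN_s$ are shifted copies of $HF(S^3)$.

Let $p\ne0$ and $q>0$ be coprime. The spin$^c$-structures on $S^3_{p/q}(K)$ are labelled by $\Z/p\Z$, and every class has a representative $i$ with
\begin{equation}\label{window}
|2i+1-q|\le |p|.
\end{equation}
Fix such an $i$, and let $d$ be the correction term of $p/q$-surgery on the unknot in the class $[i]$. Define $s_n$ and $\beta_n$, for $n\in\Z$, by
\begin{equation}\label{beta}
s_n=\Big\lfloor\frac{i+pn}{q}\Big\rfloor,\qquad
\beta_n-\beta_{n-1}=s_{n-1}+s_n,\qquad
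\beta_0=\begin{cases}d+|s_0|&\text{if }p>0,\\ d+1-|s_0|&\text{if }p<0.\end{cases}
\end{equation}

\begin{theorem}\label{main}
Let $K$ be any knot in $S^3$, let $HF$ denote $HF^+$ or $\widehat{HF}$, and take coefficients in $\Z$. There are the following isomorphisms of $\Z[U]$-modules, of which the first two preserve absolute gradings.
\begin{itemize}
\item[(i)] If $p>0$ then
$$HF(S^3_{p/q}(K),[i])\cong \cA_{s_0}[\beta_0]\oplus\bigoplus_{n\ne0}\cR_{s_n}[\beta_n].$$
\item[(ii)] If $p<0$ then
$$HF(S^3_{p/q}(K),[i])\cong \cN_{s_0}[\beta_0]\oplus\bigoplus_{n\ne0}\cR_{s_n}[\beta_n].$$
\item[(iii)] If $s\neq0$, and $c_1(\s_s)$ evaluates to $2s$ on a capped Seifert surface, then
$$HF(S^3_0(K),\s_s)\cong\cR_s.$$
\end{itemize}
The decompositions are induced by splittings of chain complexes, and they hold equally with coefficients in any field.
\end{theorem}

For a positive integral slope $p$ the shifts take the form
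\begin{equation}\label{intshift}
\beta_n=\frac{s_n^2}{p}+\frac{p-1}{4},\qquad s_n=i+pn.
\end{equation}
If $|p|\le q$, then \eqref{window} forces $s_0=0$, and summing over $[i]$ gives a particularly short answer.

\begin{corollary}\label{small}
For $0<p\le q$ there is an isomorphism of ungraded $\Z[U]$-modules
$$HF(S^3_{p/q}(K))\cong \cA_0^{\,p}\oplus\cR_0^{\,q-p}\oplus\bigoplus_{s=1}^{g-1}\cR_s^{\,2q}.$$
The same holds for the slope $-p/q$, with $\cN_0$ in place of $\cA_0$.
\end{corollary}

\begin{remark}
Let $\nu$ be the least $s$ for which $\hat v_s$ is non-zero on homology. The rank of $\hat\cR_s$ is $\rk H_*(\hat A_s)+1$ if $|s|<\nu$, and $\rk H_*(\hat A_s)-1$ otherwise. Put $\mathcal S=\sum_n(\rk H_*(\hat A_{s_n})-1)$ and $c=\#\{n\neq0:|s_n|<\nu\}$, and let $\rho$ be the rank of $(\hat v_{s_0},\hat h_{s_0})_*$. Theorem \ref{main} gives
$$\rk\widehat{HF}(S^3_{p/q}(K),[i])=\begin{cases}1+\mathcal S+2c&\text{if }p>0,\\ 3-2\rho+\mathcal S+2c&\text{if }p<0.\end{cases}$$
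For $\nu\ge0$ these are the formulae of \cite[Theorem 1.1]{J2}.
\end{remark}

\begin{remark}
Theorem \ref{main} does not extend to knots in arbitrary homology spheres. Let $K'$ be the core of the surgery in $Y=S^3_{-1}(T_{2,3})$, so that $Y_{1/q}(K')=S^3_{1/(q-1)}(T_{2,3})$. For $q=1,2,3$ the ranks of $\widehat{HF}$ are $1,1,3$. Corollary \ref{small} would make them an affine function of $q$.
\end{remark}

We give two groups of applications, strengthening those in \cite{J2}. Throughout, $\F=\Z/2\Z$.

\subsection{Dehn surgery genera of rational homology 3-spheres}
The rational Dehn surgery genus $g_{\mathbb Q}(Y)$ of \cite{J1} is the least genus of a knot in $S^3$ with a surgery equal to $Y$, and is infinite if there is no such knot. It is shown in \cite{J2} that the groups $\widehat{HF}(S^3_{p/q}(K),\s)$ have at most $g+1$ distinct ranks. The same bound holds for the modules themselves.

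\begin{theorem}\label{types}
For $p\neq 0$, the ungraded $\Z[U]$-modules $HF(S^3_{p/q}(K),\s)$ fall into at most $g+1$ isomorphism classes as $\s$ varies.
\end{theorem}

This says nothing about integral homology spheres. A bound that does apply to them is due to Gainullin \cite[Theorem 3]{Ga}: the reduced Floer homology of a surgery on $K$ is annihilated by $U^{g+\lceil g_4/2\rceil}$, where $g_4$ is the slice genus. We determine the best exponent in terms of $g$, for each slope and each spin$^c$-structure.

\begin{theorem}\label{order}
Let $p\ne0$, let $i$ and $s_0$ be as in \eqref{window} and \eqref{beta}, and put $k=\max\{0,\lceil (g-|s_0|)/2\rceil\}$. Then
$$U^{k}\cdot HF_{\rm red}(S^3_{p/q}(K),[i];\F)=0.$$
In particular, $U^{\lceil g/2\rceil}$ annihilates $HF_{\rm red}(S^3_{p/q}(K);\F)$. For every $g$, $p/q$ and $[i]$, either $T_{2,2g+1}$ or its mirror shows that $k$ cannot be lowered.
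\end{theorem}

The proof combines Theorem \ref{main} with an adjunction relation of Zemke \cite{Ze}. The halving of the genus has precedents in Rasmussen's bound on the invariants $V_s$ \cite{Ra}, and in the higher type adjunction inequalities of Seiberg--Witten theory \cite{OShigher}.

\begin{corollary}
If $Y$ is a rational homology sphere and $U^m\cdot HF_{\rm red}(Y;\F)\neq0$, then $g_{\mathbb Q}(Y)\ge 2m+1$.
\end{corollary}

\begin{example}
The Brieskorn sphere $Y_m=\Sigma(2,4m+3,8m+7)$ is $-1$-surgery on $T_{2,4m+3}$, a knot of genus $2m+1$. By the sharpness in Theorem \ref{order}, $U^m$ does not annihilate $HF_{\rm red}(Y_m;\F)$. Hence $g_{\mathbb Q}(Y_m)=2m+1$. The bound of \cite{Ga} gives about one third of this value.
\end{example}

\subsection{Obstructing reducible surgeries}\label{introred}
The Cabling Conjecture \cite{GS} predicts that a non-trivial knot with a reducible surgery is a cable, torus knots included. A reducing slope is a non-zero integer \cite{Gab,GL1}, and the surgered manifold has a lens space summand \cite{GL2}. Two reducing slopes must be consecutive \cite{GL3}. If there are more than two prime summands, then two of them are lens spaces \cite{VS,Ho}. A cable knot has a single reducing slope, which gives two prime summands, and any other knot with a reducing slope $p$ is hyperbolic \cite{Mo,Sc} and satisfies $|p|\le 2g-1$ \cite{MS}.

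The thickness $\thk(K)$ is the difference between the largest and smallest values of $\delta=M-A$ on $\widehat{HFK}(K;\F)$, where $M$ and $A$ are the Maslov and Alexander gradings. Hom, Lidman and Zufelt \cite{HLZ} observed that a lens space summand makes the Floer homology periodic in the spin$^c$-structure; the obstruction in \cite{J2} is the periodicity of the ranks. DeYeso \cite{De}, following Hanselman's work on cosmetic surgeries \cite{Ha1}, compared this periodicity with thickness. He and Bodish \cite{BD} proved the conjecture when $\thk(K)=0$, and obtained thickness bounds for $L$-space knots. The shifts \eqref{intshift} let us make the comparison for all knots.

\begin{theorem}\label{reducible}
Suppose that $1<|p|\le 2g-1$ and $S^3_p(K)\cong L\#Y$, where $L$ is a lens space with $a=|H_1(L)|\ge2$.
\begin{itemize}
\item[(i)] If $a\ge3$ then $g\le 8\thk(K)+19$.
\item[(ii)] If $a=2$ then $2g-3\le(\thk(K)+\frac32)\,|p|$.
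\end{itemize}
\end{theorem}

\begin{corollary}\label{cabling}
Let $K$ be a knot with $g>8\thk(K)+19$.
\begin{itemize}
\item[(i)] If $K$ is not a cable and $S^3_p(K)$ is reducible, then its only lens space summand is $\mathbb{RP}^3$, and $p\equiv2\pmod 4$.
\item[(ii)] The knot $K$ has at most one reducing slope, and no surgery on $K$ has more than two prime summands.
\item[(iii)] If $K$ is smoothly slice, then it satisfies the Cabling Conjecture.
\end{itemize}
\end{corollary}

We have not been able to exclude the summand $\mathbb{RP}^3$ in general, and we do not claim that the constants $8$ and $19$ are optimal.

\section{Review of the rational surgery formula}

\subsection{Knot Floer homology}\label{hfk}
Let $C=CFK^\infty(K)$ be the graded, doubly filtered complex over $\Z[U,U^{-1}]$ of \cite{OSknot}. We write $(x,y)$ for the two filtration levels. The variable $U$ lowers both levels by $1$ and the degree by $2$. Define the quotient complexes
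$$A_s^+=C\{x\ge0\text{ or }y\ge s\},\qquad B^+=C\{x\ge0\}.$$
The complex $B^+$ is $CF^+(S^3)$, so it is $\Z[U]$-homotopy equivalent to $\cT=\Z[U,U^{-1}]/U\Z[U]$ with zero differential. The map $v_s\colon A_s^+\to B^+$ is the projection. The map $h_s$ is the projection to $C\{y\ge s\}$, followed by $U^s$, followed by a degree-preserving $\Z[U]$-homotopy equivalence $\Phi\colon C\{y\ge0\}\to B^+$. Thus $v_s$ has degree $0$ and $h_s$ has degree $-2s$. Both $v_s$ and $h_{-s}$ are quasi-isomorphisms for $s\ge g$. The hat versions are obtained by restricting everything to the kernel of $U$.

By \cite[\S3.5]{OSknot}, the complex $C$ is filtered homotopy equivalent to the complex obtained by exchanging its two filtrations. Let $\iota\colon C\to C$ be such an equivalence; it preserves degrees and commutes with $U$. It induces an equivalence $C\{y\ge0\}\to B^+$. The only degree-preserving automorphisms of $\cT$ are $\pm1$, which has two consequences.
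\begin{itemize}
\item After changing the sign of $\iota$ if necessary, $\Phi$ is homotopic to the map induced by $\iota$.
\item The self-map of $B^+$ induced by $\iota^2$ is homotopic to multiplication by some $\epsilon\in\{\pm1\}$.
\end{itemize}
Homotopic maps have isomorphic cones, so from now on we take $\Phi$ to be induced by $\iota$. All maps and homotopies below commute with $U$.

\subsection{The rational surgery formula}
Fix $p\ne0$, $q>0$ and $i$, and let $s_n$ be as in \eqref{beta}. For $n\in\Z$, let $A(n)$ be a copy of $A_{s_n}$ and let $B(n)$ be a copy of $B$. Let $\mathbb X$ be the cone of the map
$$D\colon\bigoplus_nA(n)\to\bigoplus_nB(n),\qquad (a_n)\mapsto(b_n),\qquad b_n=h_{s_{n-1}}a_{n-1}+v_{s_n}a_n.$$

\begin{theorem}[Ozsv\'ath--Szab\'o \cite{OSint,OSrat}]\label{cone}
For an affine identification of the spin$^c$-structures with $\Z/p\Z$, there is an isomorphism of $\Z[U]$-modules $HF(S^3_{p/q}(K),[i])\cong H_*(\mathbb X)$. It preserves absolute gradings, for a grading of $\mathbb X$ in which $D$ has degree $-1$ and the gradings of the $B(n)$ are independent of $K$. Moreover $HF(S^3_0(K),\s_s)\cong H_*(\Cone(v_s+h_s))$ for $s\ne0$.
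\end{theorem}

For the gradings see \cite[\S7.2]{OSrat}, and for the last assertion see \cite[\S4.8]{OSint}.

For $l\le0\le m$, let $\mathbb X_{l,m}$ be the cone of the part of $D$ with source $A(l)\oplus\dots\oplus A(m)$ and with target
$$B(l+1)\oplus\dots\oplus B(m)\quad\text{if }p>0,\qquad\quad B(l)\oplus\dots\oplus B(m+1)\quad\text{if }p<0.$$
We use the standard fact that $\mathbb X$ is quasi-isomorphic to $\mathbb X_{l,m}$ once $-l$ and $m$ are large. Note that $\mathbb X_{0,0}$ is $A_{s_0}$ if $p>0$, and is $\Cone(v_{s_0},h_{s_0})$ if $p<0$.

\section{Proofs}

\subsection{Proof of Theorem \ref{main}}
We argue in the plus theory. Restricting all maps and homotopies to the kernel of $U$ gives the hat theory, and tensoring them with a field changes the coefficients. The idea is that, of the two maps arriving at $B(n)$, one always factors through the other.

The map $\iota U^s$ induces a homotopy equivalence $J_s\colon A_s\to A_{-s}$ of degree $-2s$. For $s\le t$, let $\pi_{s,t}\colon A_s\to A_t$ be the projection. The maps $v_s$ and $\pi_{s,t}$ are induced by the identity of $C$, while $h_s$ and $J_s$ are induced by $\iota U^s$. Therefore
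\begin{equation}\label{relations}
v_t\pi_{s,t}=v_s,\qquad h_t\pi_{s,t}=U^{t-s}h_s,\qquad v_{-s}J_s=h_s,\qquad h_{-s}J_s=\iota^2v_s\simeq\epsilon v_s.
\end{equation}
The last two relations are the usual symmetry of the cone; compare \cite[Lemma 2.3]{HLZ}. They give $\cA_s\cong\cA_{-s}$ and $\cN_s\cong\cN_{-s}$, as well as
\begin{equation}\label{hcone}
H_*(\Cone(h_s))[-s]\cong\cR_s\qquad\text{for }s\le0.
\end{equation}

\begin{lemma}\label{factor}
For $s,t\in\Z$ put $e=|s+t|$. There is a homogeneous chain map $f\colon A_s\to A_t$ with the following properties.
\begin{itemize}
\item[(a)] If $s+t\ge0$, it can be chosen so that $v_tf\simeq h_s$ and $h_tf\simeq\epsilon U^ev_s$. Its degree is then $-2s$.
\item[(b)] If $s+t\le0$, it can be chosen so that $h_tf\simeq v_s$ and $v_tf\simeq\epsilon U^eh_s$. Its degree is then $2t$.
\end{itemize}
\end{lemma}
\begin{proof}
Take $f=\pi_{-s,t}J_s$ in (a) and $f=\epsilon J_{-t}\pi_{s,-t}$ in (b), and apply \eqref{relations}.
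\end{proof}

\begin{lemma}\label{signs}
Assume \eqref{window}. If $p>0$, then $s_{n-1}+s_n\ge0$ for $n\ge1$ and $s_{n-1}+s_n\le0$ for $n\le0$. Moreover $s_n\ge|s_0|$ and $s_{-n}\le-|s_0|$ for $n\ge1$. If $p<0$, the same holds with every $s_n$ replaced by $-s_n$.
\end{lemma}
\begin{proof}
We have $-s_0=\lfloor(q-1-i)/q\rfloor$, and \eqref{window} says that $q-1-i$ lies between $i-p$ and $i+p$. So both $s_0$ and $-s_0$ lie between $s_{-1}$ and $s_1$. The claims follow because the sequence $s_n$ is monotone, increasing if $p>0$ and decreasing if $p<0$.
\end{proof}

We now split summands off the two ends of $\mathbb X_{l,m}$, one at a time. In each step we change coordinates in the source and target of $D$, and replace the resulting map by a homotopic one. Neither operation changes the isomorphism type of the cone. Subscripts on $v$ and $h$ are omitted when the argument determines them.

\medskip\noindent{\bf Case 1: $p>0$.}
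Suppose $m\ge1$. By Lemmas \ref{signs} and \ref{factor}(a), there is a map $f\colon A(m-1)\to A(m)$ with
$$b_m=ha_{m-1}+va_m\simeq v(a_m+fa_{m-1}).$$
The coordinate $a_m$ appears in no other component of the truncated map. Replacing it by $a_m+fa_{m-1}$ gives
$$\mathbb X_{l,m}\cong\mathbb X_{l,m-1}\oplus\Cone(v_{s_m}).$$
Suppose $l\le-1$. Lemma \ref{factor}(b) gives $f\colon A(l+1)\to A(l)$ with $b_{l+1}\simeq h(a_l+fa_{l+1})$. Again $a_l$ appears nowhere else, so
$$\mathbb X_{l,m}\cong\mathbb X_{l+1,m}\oplus\Cone(h_{s_l}).$$

\medskip\noindent{\bf Case 2: $p<0$.}
Suppose $m\ge1$. The components that involve $a_{m-1}$ or $a_m$ are
$$b_{m-1}=ha_{m-2}+va_{m-1},\qquad b_m=ha_{m-1}+va_m,\qquad b_{m+1}=ha_m,$$
where $a_{m-2}$ is absent if $l=m-1$. Since $s_{m-1}+s_m\le0$, Lemma \ref{factor}(b) gives $f\colon A(m)\to A(m-1)$ with $hf\simeq v$ and $vf\simeq\epsilon U^eh$. Introduce the coordinates
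$$a'_{m-1}=a_{m-1}+fa_m,\qquad b'_{m-1}=b_{m-1}+\epsilon U^eb_{m+1}.$$
Up to homotopy, the three components become
$$b'_{m-1}=ha_{m-2}+va'_{m-1},\qquad b_m=ha'_{m-1},\qquad b_{m+1}=ha_m.$$
Hence $\mathbb X_{l,m}\cong\mathbb X_{l,m-1}\oplus\Cone(h_{s_m})$.

Suppose $l\le-1$. Now $s_l+s_{l+1}\ge0$, and Lemma \ref{factor}(a) gives $f\colon A(l)\to A(l+1)$ with $vf\simeq h$ and $hf\simeq\epsilon U^ev$. Put $a'_{l+1}=a_{l+1}+fa_l$ and $b'_{l+2}=b_{l+2}+\epsilon U^eb_l$. Up to homotopy,
$$b_l=va_l,\qquad b_{l+1}=va'_{l+1},\qquad b'_{l+2}=ha'_{l+1}+va_{l+2},$$
where $a_{l+2}$ is absent if $m=l+1$. Hence $\mathbb X_{l,m}\cong\mathbb X_{l+1,m}\oplus\Cone(v_{s_l})$.

\medskip
In both cases, induction shows that $\mathbb X_{l,m}$ is the direct sum of $\mathbb X_{0,0}$ and one cone for each $n\neq0$ with $l\le n\le m$. By Lemma \ref{signs}, that cone is either $\Cone(v_{s_n})$ with $s_n\ge0$, or $\Cone(h_{s_n})$ with $s_n\le0$.

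It remains to find the gradings. Write $A(n)=A_{s_n}[\beta_n-s_n]$ as a graded summand of $\mathbb X$. The maps $v$ and $h$ into $B(n)$ both have degree $-1$ in $\mathbb X$, so $\beta_n-s_n=\beta_{n-1}+s_{n-1}$. This is the recursion in \eqref{beta}. With the degrees given in Lemma \ref{factor}, it also shows that all the coordinate changes above preserve the grading of $\mathbb X$. By \eqref{blocks} and \eqref{hcone}, the summands therefore have the homology claimed in (i) and (ii).

The number $\beta_0$ does not depend on $K$, by Theorem \ref{cone}. For the unknot, $\cR_s=0$, $\cA^+_s=\cT[-|s|]$ and $\cN^+_s=\cT[|s|-1]$. Requiring the bottom of the tower to lie in degree $d$ gives the value of $\beta_0$ in \eqref{beta}.

For (iii) we may assume $s>0$, by conjugation symmetry. Lemma \ref{factor}(a) with $t=s$ gives $v_s+h_s\simeq v_s(1+f)$, where $f$ has degree $-2s$. The degrees in $A_s$ are bounded below, so $f$ is locally nilpotent and $1+f$ is an automorphism. Thus $\Cone(v_s+h_s)\cong\Cone(v_s)$. \qed

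\subsection{Proof of Theorem \ref{types}}
We may assume $g\geq1$. Let $\mu(i)$ be the multiset of those $|s_n|$ that are less than $g$. It depends only on $[i]$. If it is non-empty, its least element is $|s_0|$, by Lemma \ref{signs}. So, by Theorem \ref{main}, $\mu(i)$ determines the ungraded module $HF(S^3_{p/q}(K),[i])$.

Arrange $\Z/p\Z$ on a circle. We have $\mu(i)=\mu(i-1)$ unless $i\equiv sq\pmod p$ for some $s$ with $-g<s\le g$. Cutting between $sq-1$ and $sq$ for these $s$ divides the circle into at most $2g$ arcs, on each of which $\mu$ is constant. The reflection $i\mapsto q-1-i$ negates the numbers $s_n$, so it preserves $\mu$. It permutes the cuts by $s\mapsto1-s$, and it maps at most two arcs to themselves. The arcs thus form at most $(2g+2)/2=g+1$ orbits. \qed

\subsection{Proof of Theorem \ref{order}}
From here on we use the plus theory with coefficients in $\F$, and $\cT$ means $\cT\otimes\F$. For the modules under consideration, $M_{\rm red}$ denotes $M/U^NM$ with $N$ large.

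\begin{lemma}\label{sub}
For $s\ge0$, the graded module $\cR_s$ is the kernel of $(v_s)_*$ on $\cA_s$. Both $(\cA_s)_{\rm red}$ and $(\cN_s)_{\rm red}$ are subquotients of $\cR_s$.
\end{lemma}
\begin{proof}
The chain map $v_s$ is onto, and its kernel $C\{x<0,\,y\ge s\}$ is finite dimensional. So $(v_s)_*$ is an isomorphism in high degrees, and it maps $U^N\cA_s$ onto $\cT$ for every $N$. This identifies $\cR_s$ with its kernel, and shows that $\cA_s=\cR_s+U^N\cA_s$.

The target of $h_s$ is a subcomplex of $\Cone(v_s,h_s)$ with quotient $\Cone(v_s)$. This gives an exact sequence $\cT\to\cN_s\to\cR_s$, and the image of $\cT$ lies in $U^N\cN_s$.
\end{proof}

\begin{remark}\label{nonsplit}
Let $V_s$ be the exponent for which $(v_s)_*$ restricts to $U^{V_s}$ on the tower. Then $\cR_s$ is an extension of $(\cA_s)_{\rm red}$ by $\F[U]/U^{V_s}$, and it need not split. Indeed, suppose that $s\ge\max\{\nu,0\}$ and $V_s>0$, as happens for the knots of Hom and Wu \cite{HW}. Since $(\hat v_s)_*\ne0$, some class in $\ker U\subset\cA_s$ has non-zero image under $(v_s)_*$. Yet the bottom of the tower maps to zero. So no $\F[U]$-complement of the tower lies in the kernel of $(v_s)_*$. This is why Theorem \ref{main} keeps $\cR_s$ in one piece.
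\end{remark}

We need the following special case of Zemke's adjunction relation.

\begin{theorem}[{\cite[Theorem 1.5]{Ze}}]\label{zemke}
Let $W$ be a cobordism between connected $3$-manifolds. Let $\Sigma\subset W$ be a closed, connected, oriented surface such that $H_1(\Sigma;\Z)\to H_1(W;\Z)$ is zero. Write $g(\Sigma)=g_w+g_z$ with $g_w,g_z\ge0$. If $\mathfrak t$ is a spin$^c$-structure with $\langle c_1(\mathfrak t),[\Sigma]\rangle-[\Sigma]^2=2(g_w-g_z)$, then
$$U^{g_w}F_{W,\mathfrak t}=U^{g_z}F_{W,\mathfrak t-PD[\Sigma]}.$$
\end{theorem}

In \cite{Ze} this is an $\F[U]$-equivariant homotopy of maps on $CF^-$, so it descends to $HF^+$. The further terms appearing there involve the action of $H_1(\Sigma)$, and vanish under our hypothesis. We may always raise the genus of $\Sigma$ by adding trivial handles.

\begin{proposition}\label{Rorder}
For $0\le s<g$, the module $\cR_s$ is annihilated by $U^k$, where $k=\lceil(g-s)/2\rceil$.
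\end{proposition}
\begin{proof}
{\bf Case 1: $s>0$.} Let $W=S^3_0(K)\times[0,1]$, and let $\Sigma$ be a capped Seifert surface, stabilized to have genus $2k+s$. Then $[\Sigma]^2=0$, the class $PD[\Sigma]\in H^2(W)$ is zero, and $H_1(\Sigma)\to H_1(W)$ is zero. Theorem \ref{zemke}, with $g_w=k+s$ and $g_z=k$, gives $U^{k+s}=U^k$ on $HF^+(S^3_0(K),\s_s)$. This module is $\cR_s$ by Theorem \ref{main}(iii). As $U$ is nilpotent on it, $U^k=0$.

\smallskip\noindent{\bf Case 2: $s=0$.} Here the relation on the zero-surgery is vacuous, and we use the manifolds $Y_n=S^3_{1/n}(K)$, $n\ge1$, instead. The core of the surgery in $Y_n$ is a knot of genus $g$. Its $0$-surgery is $S^3_0(K)$ and its $+1$-surgery is $Y_{n+1}$. The surgery triangle (\cite[Theorem 9.1]{OSprop}, \cite[\S3]{OSabs}) gives an exact sequence of $\F[U]$-modules
$$HF^+(S^3_0(K))\longrightarrow HF^+(Y_{n+1})\stackrel{F}{\longrightarrow}HF^+(Y_n).$$
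The map $F$ is the sum, over all spin$^c$-structures, of the maps of a $2$-handle cobordism $W$. We have $H_1(W)=0$, and $H_2(W)$ is generated by a genus $g$ surface $\Sigma$ with $[\Sigma]^2=-1$. Let $\mathfrak t_j$ satisfy $\langle c_1(\mathfrak t_j),[\Sigma]\rangle=2j-1$, and put $F_j=F_{W,\mathfrak t_j}$. Note that $\mathfrak t_j-PD[\Sigma]=\mathfrak t_{j+1}$.

Since $2k\ge g$, we may stabilize $\Sigma$ to have genus $2k+|j|$. Theorem \ref{zemke} then gives
$$U^{k+j}F_j=U^kF_{j+1}\quad(j\ge0),\qquad\quad U^kF_j=U^{k-j}F_{j+1}\quad(j\le0).$$
By induction, $U^kF_j=U^{k+j(j-1)/2}F_0$ for all $j$. In particular $U^kF_j=U^kF_{1-j}$. The terms of $U^kF=\sum_jU^kF_j$ cancel in pairs, so $U^kF=0$.

It follows that $U^kHF^+(Y_{n+1})$ lies in $\ker F$, and so is a subquotient of $HF^+(S^3_0(K))$. The latter is a direct sum of a finite number $N$ of modules, each isomorphic to $\cT$ or to some $\F[U]/U^m$. Its linear dual is generated by $N$ elements over the principal ideal domain $\F[[U]]$, and so is every subquotient of that dual. Hence the kernel of $U$ on any subquotient of $HF^+(S^3_0(K))$ has dimension at most $N$.

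On the other hand, Corollary \ref{small} shows that $U^kHF^+(Y_{n+1})$ contains $n$ copies of $U^k\cR_0$ as a direct sum. Taking $n>N$ forces $U^k\cR_0=0$.
\end{proof}

By Lemma \ref{signs} we have $|s_n|\ge|s_0|$ for all $n$. The vanishing asserted in Theorem \ref{order} now follows from Theorem \ref{main}, Lemma \ref{sub} and Proposition \ref{Rorder}.

For sharpness, let $K=T_{2,2g+1}$ and $0\le s<g$. Then $H_*(A_s)$ is a single tower, on which $v_s$ acts as $U^{V_s}$ and $h_s$ as $U^{V_s+s}$, with $V_s=\lceil(g-s)/2\rceil$. The map $(v_s,h_s)_*$ has kernel $\F[U]/U^{V_s}$, and its cokernel is a tower. So $(\cN_s)_{\rm red}\cong\F[U]/U^{V_s}$. By Theorem \ref{main}(ii), the exponent is attained for every negative slope and every $[i]$. Passing to the mirror reverses the orientation of the surgery, which dualizes $HF_{\rm red}$, and this covers the positive slopes. \qed

\subsection{Proof of Theorem \ref{reducible}}
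Mirroring does not change the thickness, so we assume $p>0$. Put $G=g-1$, $w=\thk(K)$ and $r=p/a$. Then $G\ge1$ and $p\le2G+1$. For $t\in\Z$ define
$$m(t)=\max\{|u|: u\equiv t\ (\mathrm{mod}\ p),\ |u|\le G\}.$$
Let $T(t)$ be the highest degree of a non-zero element of $\ker U$ in $HF^+(S^3_p(K),[t])$.

\begin{lemma}\label{top}
For every $t$ we have $T(\pm G)-T(t)\ge\dfrac{G^2-m(t)^2}{p}-w-1$.
\end{lemma}
\begin{proof}
Let $\delta_+$ and $\delta_-$ be the extreme values of $\delta$. Over $\F$ we may use a reduced model of $C$, generated by a basis of $\widehat{HFK}(K)$. A generator in filtration level $(x,y)$ then has degree $\delta+x+y$.

The kernel of $U$ on $H_*(A_u^+)$ is the image of $H_*(\hat A_u)$, and the generators of $\hat A_u$ have $x\le0$ and $y\le u$. So the kernel of $U$ on $\cA_u$ lies in degrees at most $\delta_+$. By Lemma \ref{sub}, the same is true of $\cR_u$. Only indices with $|u|\le G$ contribute to Theorem \ref{main}(i), since $|s_0|\le\lfloor p/2\rfloor\le G$. Thus \eqref{intshift} gives
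$$T(t)\le\frac{m(t)^2}{p}+\frac{p-1}4+\delta_+.$$

The kernel of the chain map $v_G$ is a copy of $\widehat{HFK}(K,g)$ in level $(-1,G)$, and is non-zero \cite{OSgenus}. So $\cR_G$ is non-zero, is annihilated by $U$, and lies in degrees at least $\delta_--1$. Either $\cR_G$ or the larger module $\cA_G$ is a summand in the class $[\pm G]$. Hence
$$T(\pm G)\ge\frac{G^2}{p}+\frac{p-1}{4}+\delta_--1.\qedhere$$
\end{proof}

\begin{lemma}\label{lens}
If $t\equiv t'\pmod r$, then $T(t)-T(t')=d(t)-d(t')$, where $d(t)$ is the correction term of $S^3_p(K)$ in the class $[t]$. This difference is at most $a/4$ in absolute value. Moreover, there is an integer $k$ with $1\le k\le p/2$ and $r\mid k$ such that $|d(t+k)-d(t)|<1$ for all $t$.
\end{lemma}
\begin{proof}
The subgroup $H^2(L)$ of $\Z/p\Z$ consists of the multiples of $r$, so $[t]$ and $[t']$ have the same restriction to $Y$. By the K\"unneth formula \cite[Theorem 1.5]{OSprop}, their Floer modules differ only by a shift in degree. This shift is a difference of two correction terms of $L$; compare \cite[Lemma 2.6]{HLZ}.

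The recursion of \cite[Proposition 4.8]{OSabs} provides an affine labelling of the spin$^c$-structures on $L$, and a unit $b$ modulo $a$, such that up to an overall sign
$$d(L,j+b)-d(L,j)=\frac{2j+1-a}{a},\qquad 0\le j<a;$$
see also \cite{LL}. Translation by $b$ runs once through all the spin$^c$-structures. The positive increments have sum at most $a/4$, and each increment is less than $1$ in absolute value. Take $k$ to be the element of $\Z/p\Z$ corresponding to $b$ or to $-b$.
\end{proof}

Suppose first that $a=2$. Since $H_1(S^3_p(K))$ is cyclic, $r$ is odd. The integers in the class of $G+r$ then have parity opposite to that of $\pm G$, so $m(G+r)\le G-1$. The two lemmas give $(2G-1)/p\le w+\frac32$, which is (ii).

Now let $a\ge3$. We must show that
\begin{equation}\label{goal}
w\ge \frac G8-\frac94.
\end{equation}

\noindent{\bf Case 1: $a\le 3G/2$.}
Put $\Delta=r\lfloor(a-1)/2\rfloor$, and note that $\Delta\le G$. Each of the intervals $(G-\Delta,G]$ and $[-G,-G+\Delta)$ contains $\Delta/r$ members of $G+r\Z$. This coset consists of $a>2\Delta/r$ classes modulo $p$. One of them, say $[t]$, therefore misses both intervals, and $m(t)\le G-\Delta$.

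Write $\theta=\Delta/p=\frac12-\eta$, where $0<\eta\le\min\{\frac14,\frac1a\}$. Using the two lemmas and $p\le2G+1$, we get
$$w+1+\frac a4\ \ge\ 2\theta G-\theta^2p\ \ge\ 2G\theta(1-\theta)-\theta^2\ \ge\ \frac G2-2G\eta^2-\frac14.$$
We claim that $2G\eta^2+a/4\le 3G/8+1$. For $a\le4$ the left side is at most $G/8+1$. For $4\le a\le3G/2$ it is at most $2G/a^2+a/4$. This is a convex function of $a$, with values $G/8+1$ and $3G/8+8/(9G)$ at the endpoints. The claim follows, and gives \eqref{goal}.

\medskip\noindent{\bf Case 2: $a>3G/2$.}
Since $p\le2G+1\le3G$, we have $r=1$ and $p>3G/2$. Put $u=\min\{G,p-G\}$. Then $u\equiv\pm G\pmod p$ and $p/3\le u\le p/2$. If $|t|\le u/2$, the other representatives of $[t]$ exceed $G$ in absolute value, so $m(t)=|t|\le G/2$. We shall also use the inequality $G^2/p\ge G/2-1/4$. Let $k$ be as in Lemma \ref{lens}.

Suppose $k\ge2$. Put $n=\lceil u/2k\rceil$ and $t=u-nk$, so that $t\le u/2$. If $n=1$, then $k\le p/2\le3u/2$ gives $t\ge-u/2$. If $n\ge2$, then $k<u/2$ and $t>u/2-k>0$. So $|t|\le u/2$ in either case. By Lemma \ref{lens}, $T(u)-T(t)\le n\le G/4+1$. Lemma \ref{top} now gives
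$$w+2+\frac G4\ \ge\ \frac{3G^2}{4p}\ \ge\ \frac{3G}8-\frac3{16},$$
which implies \eqref{goal}.

Suppose $k=1$. By \cite[Proposition 1.6]{NW}, for $0\le t<u$ we have
$$d(t+1)-d(t)=\frac{2t+1}{p}-1+2(V_t-V_{t+1}),$$
and $V_t-V_{t+1}$ is a non-negative integer. As the left side is less than $1$, we must have $V_t=V_{t+1}$, and then the left side is negative. Hence $T(u)\le T(0)$. Since $m(0)=0$, Lemma \ref{top} gives $w+1\ge G/2-1/4$, which again implies \eqref{goal}. \qed

\subsection{Proof of Corollary \ref{cabling}}
We use the facts recalled in Section \ref{introred}. They prove the corollary for cables, so let $K$ be a non-cable knot with a reducing slope $p$. Then $1<|p|\le2g-1$, and Theorem \ref{reducible}(i) shows that every lens space summand of $S^3_p(K)$ is $\mathbb{RP}^3$. At least one such summand exists. Since the first homology is cyclic, there is exactly one, and $p\equiv2\pmod4$. This proves (i).

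Two reducing slopes would be consecutive, and three prime summands would include two lens spaces. Both contradict (i), which proves (ii).

For (iii), Bodish and DeYeso \cite{BD} show that if a hyperbolic slice knot has an integral surgery $L\#Y$ that is reducible, with $L$ a non-trivial lens space, then $Y$ is an integral homology sphere. So $|p|=2$. Theorem \ref{reducible}(ii) then gives $g\le\thk(K)+3$, contrary to the hypothesis. \qed

\end{document}
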